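# Fermions with Exact Chiral Symmetry on a Light-Front Transverse Lattice

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Motivation

The transverse lattice [1, 2] keeps $x^\pm=x^0\pm x^3$ continuous and places $x^1,x^2$ on a square lattice of spacing $a$. It combines a gauge invariant cutoff with direct access to the light-front wavefunctions of hadrons. Light hadrons are governed by chiral symmetry, and this is where the existing fermion formulations fall short.

Staggered fermions [3] leave two species, and Wilson fermions break chiral symmetry. Burkardt and El-Khozondar [4] tried a helicity conserving Wilson term that is nonlocal in $x^-$, and found that it reproduces the ordinary one after renormalization. The review [2] attributes the difficulty to the Nielsen–Ninomiya theorem [5]. A later remedy [6] is specific to supersymmetric theories.

Chakrabarti, De and Harindranath [7] used forward and backward differences. Once certain cross terms are deleted, their free Hamiltonian has no doublers for $am<1$, although the helicities split at order $a$. Their examples led them to suggest that removing doublers requires helicity flip in the kinetic term.

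In Euclidean space the overlap operator solves the problem [8]. Its equal-time Hamiltonian version [9] has an axial charge that is momentum dependent and not quantized, and little of the exact symmetry of free lattice fermions survives gauging [10]. Recent equal-time constructions get around this with bosonic variables or additional interacting fields [11].

*Can a single quark on the transverse lattice have exact chiral symmetry in the presence of gauge fields, with no additional fields?*

We show that it can. For link fields whose plaquettes lie within $1/10$ of unity, we construct a formulation with the following properties.

1. **Chiral symmetry.** At $m=0$ the action has an exact $U(N_f)\times U(N_f)$ symmetry. Its light-front generators are the ordinary on-site, integer-valued helicity and flavor charges. They commute with the interacting canonical Hamiltonian.
2. **No doubling.** This holds for every mass, and in gauge fields as well as in the free theory.
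3. **Locality and lattice symmetries.** The action is first order in $\partial^\pm$ and exponentially local in the transverse plane. Gauge invariance, longitudinal boosts and the full symmetry of the square are exact.
4. **Continuum limit.** In smooth gauge fields the matrix elements of the Hamiltonian have errors of order $a^2$.
5. **Anomaly.** The axial anomaly has the correct continuum limit, and the index equals the topological charge for small $a$.

To our knowledge no earlier transverse lattice fermion has the first two properties together with a local action. There are two costs: the couplings have infinite transverse range, and the reflection $x^3\to-x^3$ is not exact. We show that both are unavoidable for a local bilinear action with a quantized chiral symmetry.

The ingredients are the two-dimensional overlap operator [8] and Kato's adiabatic connection [12], which has been used before to fix the phase of chiral determinants [13]. The new step is to put the deformed chirality entirely on the constrained component of the quark, and to use Kato's connection as that component's derivative along $x^-$. Since $x^-$ is not the time, the canonical structure is unchanged.

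### 1.2 Organization of the paper

Section 2 fixes the notation. Section 3 constructs the Hamiltonian and establishes properties 1–4, and Section 4 treats the anomaly. Section 5 gives a counting rule for doublers and applies it to the Hamiltonian of [7]. Section 6 summarizes the results and their limits. The longer estimates are in three appendices.

## 2. Some basic features of the transverse lattice

We write $D_\mu=\partial_\mu+A_\mu$ with anti-Hermitian $A_\mu$, and $F_{\mu\nu}=[D_\mu,D_\nu]$. Also $D^\mp=D_0\pm D_3$, so that $\partial^+=2\,\partial/\partial x^-$. The indices $r,s$ run over $1,2$.

The quark field splits into a dynamical component $\eta$ and a constrained component $\xi$, each with two spin states. After a constant unitary rotation of $\xi$, the continuum Lagrangian is

$$
\mathcal L_c=\eta^\dagger iD^-\eta+\xi^\dagger iD^+\xi-\xi^\dagger Q_c\eta-\eta^\dagger Q_c\xi,\qquad Q_c=K_c+m\sigma_3,\quad K_c=-i\sigma_rD_r. \tag{1}
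$$

Chirality acts as $\sigma_3$ on $\eta$ and as $-\sigma_3$ on $\xi$.

On the lattice, let $T_rf(\mathbf x)=U_r(\mathbf x)f(\mathbf x+a\hat r)$, where the unitary links are smooth functions of $x^\pm$. Define

$$
s_r=\frac{T_r-T_r^\dagger}{2i},\qquad b_r=1-\frac{T_r+T_r^\dagger}{2},\qquad K=\frac{\sigma_rs_r}{a},\qquad W=b_1+b_2=-\frac{a^2}{2}\Delta ,
$$

where $\Delta$ is the covariant lattice Laplacian. The Hermitian Wilson kernel is

$$
H=aK+\sigma_3(W-1). \tag{2}
$$

It acts on the transverse plane at fixed $x^\pm$. We use the norm $\|f\|^2=a^2\sum_{\mathbf x}|f(\mathbf x)|^2$.

The number $\delta=\|[T_1,T_2]\|$ is the largest deviation of a plaquette from unity. We call the links *admissible* if $\delta\le 1/10$ for all $x^\pm$. A smooth continuum field gives $\delta=O(a^2)$. Appendix A shows that

$$
1-5\delta\le H^2\le 9 . \tag{3}
$$

For admissible links we can therefore define

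$$
\epsilon=H/|H|,\qquad \Pi_\pm=\tfrac12(1\pm\epsilon),\qquad \Sigma_\pm=\tfrac12(1\pm\sigma_3).
$$

For free fields of momentum $k/a$, the kernel becomes

$$
H_0(k)=\sigma_1\sin k_1+\sigma_2\sin k_2+\sigma_3(1-\cos k_1-\cos k_2).
$$

Its sign is $\epsilon_0(k)=\hat n(k)\cdot\vec\sigma$, with $\hat n$ a unit vector. At $k=0$ it equals $-\sigma_3$, the continuum chirality of $\xi$.

## 3. Hamiltonian with a projected longitudinal derivative

### 3.1 Construction

Introduce the Hermitian operators

$$
Q=\frac{\sigma_3+\epsilon}{a},\qquad S=\frac{\sigma_3-\epsilon}{2},\qquad Q_m=ZQ+mS,\qquad Z=\sqrt{1+\frac{a^2m^2}{4}}. \tag{4}
$$

Here $\sigma_3Q$ is the two-dimensional overlap operator. From $\epsilon^2=\sigma_3^2=1$ we get

$$
\epsilon Q=Q\sigma_3,\qquad \epsilon S=-S\sigma_3,\qquad \{Q,S\}=0,\qquad S^2+\frac{a^2}{4}Q^2=1. \tag{5}
$$

The first relation suggests taking $\sigma_3$ as the chirality of $\eta$ and $\epsilon$ as that of $\xi$. However, $\epsilon$ depends on the links and does not commute with $D^+$. We therefore define, for longitudinal $\mu$,

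$$
\nabla_\mu=\Pi_+D_\mu\Pi_++\Pi_-D_\mu\Pi_-=D_\mu+\tfrac12\epsilon\,\epsilon_\mu,\qquad \epsilon_\mu=[D_\mu,\epsilon]. \tag{6}
$$

This derivative commutes with $\epsilon$. The added term is anti-Hermitian, because $\epsilon_\mu$ is Hermitian and anticommutes with $\epsilon$. Our Lagrangian is

$$
\boxed{\ \mathcal L=\eta^\dagger iD^-\eta+\xi^\dagger i\nabla^+\xi-\xi^\dagger Q_m\eta-\eta^\dagger Q_m\xi\ } \tag{7}
$$

The action is real and gauge invariant. It is boost invariant because $\nabla^+$ scales like $\partial^+$.

It also has the symmetry of the square. A quarter turn, combined with the usual spin rotation, leaves $H$ invariant. The reflection $x^1\to-x^1$, combined with conjugation by $\sigma_1$, reverses $H$, $\epsilon$, $\sigma_3$ and $Q_m$, and leaves $\nabla^+$ unchanged. Hence (7) is invariant under this reflection with $\eta\to\sigma_1\eta$ and $\xi\to-\sigma_1\xi$.

The new term in $\nabla^+$ contains neither the time derivative $\partial^-$ nor the potential $A^-$. The canonical brackets and Gauss's law therefore keep their usual form, and $\xi$ still obeys a constraint, $i\nabla^+\xi=Q_m\eta$.

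Choose the gauge $A^+=0$. Let $\Omega(x^-,y^-)$ be the unitary solution of $\nabla^+\Omega=0$ with $\Omega(y^-,y^-)=1$. It satisfies

$$
\epsilon(x^-)\,\Omega(x^-,y^-)=\Omega(x^-,y^-)\,\epsilon(y^-), \tag{8}
$$

since both sides solve the same differential equation with the same initial value. We invert $\nabla^+$ with the usual principal value prescription, that is, with the kernel $\frac14\,\mathrm{sgn}(x^--y^-)\,\Omega(x^-,y^-)$. Eliminating $\xi$ gives the Hermitian fermion Hamiltonian

$$
P^-_f=\frac1{4i}\int dx^-dy^-\,\mathrm{sgn}(x^--y^-)\,\big\langle\eta(x^-),\,h(x^-,y^-)\,\eta(y^-)\big\rangle,
$$

$$
h(x^-,y^-)=Q_m(x^-)\,\Omega(x^-,y^-)\,Q_m(y^-). \tag{9}
$$

The full $P^-$ is the sum of (9), the usual pure gauge terms, and the usual instantaneous color interaction.

### 3.2 Chiral symmetry

Take $N_f$ flavors and set $m=0$. By (5) and (6), the Lagrangian is invariant under

$$
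\eta\to(g_+\Sigma_++g_-\Sigma_-)\eta,\qquad \xi\to(g_+\Pi_++g_-\Pi_-)\xi,\qquad g_\pm\in U(N_f).
$$

Only $\eta$ carries a time derivative, so the generators are

$$
\mathcal N_\pm(t)=\int dx^-\,a^2\sum_{\mathbf x}:\!\eta^\dagger\,\Sigma_\pm\,t\,\eta\!:, \tag{10}
$$

where $t$ is a flavor matrix. They are on-site and contain no link fields. For $t=1$ they count quarks minus antiquarks of each chirality.

From (5) and (8),

$$
h\,\sigma_3=Q\,\Omega\,\epsilon\,Q=Q\,\epsilon\,\Omega\,Q=\sigma_3\,h
$$

for every admissible link field, whatever its dependence on $x^-$. The instantaneous interaction contains $\eta$ only through the color current $\eta^\dagger T^\alpha\eta$, which also commutes with (10). *Hence, at $m=0$,*

$$
[\mathcal N_\pm(t),P^-]=0 .
$$

This conclusion uses only the spin and flavor structure of $h$. It is unaffected by the ordering of the link operators, or by cutoffs that are blind to helicity and flavor.

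In discretized light-cone quantization on $[-L,L]$, one uses the antiperiodic inverse of $\nabla^+$ instead. This inverse exists unless $\Omega(L,-L)$ has the eigenvalue $-1$. It commutes with $\epsilon$, so the same conclusion holds.

For $m\ne0$, the only part of $h$ that fails to commute with $\sigma_3$ is $Zm\,(Q\Omega S+S\Omega Q)$. By (5) this vanishes when the links do not depend on $x^-$. Thus helicity flip requires both a mass and a gauge interaction, just as in the continuum.

The projection in (6) is essential. If we kept $\partial^+$ and merely inserted the overlap operator, the massless kernel would contain the helicity flip term

$$
-\frac4{a^2}\,\Sigma_-\Pi_-(x^-)\,\Pi_+(y^-)\,\Sigma_+ .
$$

This is nonzero even for a transversely uniform Abelian potential $A_r(x^-)$. In that case the projectors have rank one at each $k$ and differ between $x^-$ and $y^-$.

### 3.3 Absence of doubling

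For links independent of $x^-$ we have $\Omega=1$, and the one-particle energy is $p^-=Q_m^2/p^+$. Equation (5) gives, for all $a$ and $m$,

$$
Q_m^2=Z^2Q^2+m^2\Big(1-\frac{a^2}{4}Q^2\Big)=m^2+Q^2. \tag{11}
$$

In the free theory $a^2Q^2=2+2\hat n_3$, so both helicities have

$$
p^+p^-=m^2+\frac2{a^2}\left[1+\frac{b_1+b_2-1}{\sqrt{1+2b_1b_2}}\right],\qquad b_r=1-\cos k_r. \tag{12}
$$

The bracket vanishes only at $k=0$.

Now consider any admissible field, and let $f=\Sigma_\pm f$. Then $aQf=\pm2\Pi_\pm f$. We use $|H|\le3$ and $|H|\Pi_\pm=\frac12(|H|\pm H)$. Since $K$ reverses $\sigma_3$, we also have $\langle f,\pm Hf\rangle=\langle f,(W-1)f\rangle$. Therefore

$$
\frac{a^2}{4}\|Qf\|^2=\|\Pi_\pm f\|^2\ \ge\ \frac13\langle f,|H|\Pi_\pm f\rangle=\frac16\langle f,(|H|+W-1)f\rangle .
$$

By (3), $|H|\ge1-5\delta$. Both $Q^2$ and $W$ commute with $\sigma_3$, so the two helicities can be combined. *For every admissible field,*

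$$
Q_m^2\ \ge\ m^2+\frac13(-\Delta)-\frac{10\,\delta}{3a^2}. \tag{13}
$$

In a smooth field $\delta/a^2$ stays bounded as $a\to0$. Any state with bounded $\langle Q_m^2\rangle$ then has a bounded covariant gradient. There are no light modes at momenta of order $1/a$.

### 3.4 Locality

We follow the method of [14]. By (3), $0\le 1-H^2/9\le17/18$. The binomial series gives

$$
\epsilon=\frac H3\sum_{n\ge0}c_n\Big(1-\frac{H^2}{9}\Big)^n,\qquad c_n=4^{-n}\binom{2n}{n}\le1. \tag{14}
$$

The $n$th term has range $(2n+1)a$ and involves only links within that distance. Its norm is at most $(17/18)^n$. By the Leibniz rule, its commutator with $D_\mu$ has norm at most $C(n+1)(17/18)^n\|[D_\mu,H]\|$.

With $|\cdot|$ the taxi distance, define the submultiplicative norm

$$
\|X\|_\theta=\sup_{\mathbf x}\sum_{\mathbf y}e^{\theta|\mathbf x-\mathbf y|/a}\,\|X(\mathbf x,\mathbf y)\| .
$$

Take $\theta=1/40$, so that $e^{2\theta}<18/17$. Summing (14) gives

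$$
\|\epsilon\|_\theta\le C,\qquad \|\epsilon_\mu\|_\theta\le C\max_r\|[D_\mu,T_r]\|,
$$

with a numerical constant $C$. Gronwall's inequality then gives

$$
\|\Omega(x^-,y^-)\|_\theta\le\exp\left(C\left|\int_{y^-}^{x^-}dz^-\,\sup_{r,\mathbf x}\|\partial^+U_r\|\right|\right).
$$

*The couplings in (7) and (9) therefore fall off at least as fast as $e^{-|\mathbf x-\mathbf y|/40a}$.*

### 3.5 Continuum limit

Take a transverse torus of fixed size, and let the links be the parallel transporters of a smooth gauge field. Put

$$
J=S\sigma_3=\Pi_-\Sigma_++\Pi_+\Sigma_- .
$$

By (5), $J^\dagger J=1-a^2Q^2/4$. Appendix B shows that, for smooth $f$,

$$
Q_mf=JQ_cf+O(a^2),\qquad \nabla_\mu Jf=JD_\mu f+O(a^2). \tag{15}
$$

Let $f$ and $g$ be smooth functions of $\mathbf x$, and put $\phi=Q_c(y^-)f$. This field does not depend on $x^-$, so (15) gives $\nabla^+(J\phi)=O(a^2)$. Since $\Omega$ is unitary,

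$$
\Omega(x^-,y^-)\,J(y^-)\,\phi=J(x^-)\,\phi+O(a^2).
$$

Using the first relation in (15) on both $f$ and $g$, we find

$$
\langle g,hf\rangle=\langle JQ_cg,J\phi\rangle+O(a^2)=\langle Q_cg,\phi\rangle-\frac{a^2}{4}\langle QQ_cg,Q\phi\rangle+O(a^2),
$$

where all operators are now evaluated at $x^-$. By (15), $Q$ is of order one on smooth fields. *Hence, uniformly for $x^-,y^-$ in a bounded interval,*

$$
\langle g,h(x^-,y^-)f\rangle=\langle g,Q_c(x^-)Q_c(y^-)f\rangle+O(a^2). \tag{16}
$$

The right side is the continuum kernel. It includes the spin dependent vertices and the instantaneous quark exchange. No improvement coefficient has been tuned.

## 4. The axial anomaly

An exactly symmetric action is acceptable only if its fermion measure reproduces the anomaly. To check this, set $x^0=-ix^4$ and take a smooth gauge field on a four-torus, in any topological sector. For one massless flavor, (7) gives the Euclidean operator

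$$
\mathcal D=\begin{pmatrix}X&Q\\Q&Y\end{pmatrix},\qquad X=D_4-iD_3,\qquad Y=\nabla_4+i\nabla_3. \tag{17}
$$

This is an elliptic operator on a bundle of finite rank over the $(x^3,x^4)$ torus. It commutes with $\Gamma=\mathrm{diag}(\sigma_3,\epsilon)$. Write $\mathcal D_\pm$ for its restrictions to $\Gamma=\pm1$.

In Fujikawa's covariant regularization [15], the anomaly is $2q$, where

$$
q(x)=\frac1{2a^2}\lim_{\tau\to0}\mathrm{tr}\,\Big[\Gamma\big(e^{-\tau\mathcal D^\dagger\mathcal D}-e^{-\tau\mathcal D\mathcal D^\dagger}\big)\Big](x,x). \tag{18}
$$

We use a standard result [16]. On a flat two-torus, for a connection $\mathbb D$ and a matrix potential $E$, the heat kernel of $-\mathbb D^2+E$ has diagonal $(4\pi\tau)^{-1}\big(1-\tau E+O(\tau^2)\big)$.

Both operators in (18) have this form with $\mathbb D=D\oplus\nabla$. Indeed, the derivatives cancel in the off-diagonal blocks $X^\dagger Q+QY$ and $XQ+QY^\dagger$. These blocks do not contribute to the trace in (18).

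In the diagonal blocks $Q^2$ cancels between the two operators, leaving

$$
X^\dagger X-XX^\dagger=-2iF_{34},\qquad Y^\dagger Y-YY^\dagger=2i[\nabla_3,\nabla_4].
$$

The first term drops out because $\mathrm{tr}\,\sigma_3=0$. For the second, (6) gives

$$
[\nabla_3,\nabla_4]=\tfrac12(F_{34}+\epsilon F_{34}\epsilon)+\tfrac14[\epsilon_3,\epsilon_4].
$$

We obtain, exactly at finite $a$,

$$
q(x)=-\frac{i}{4\pi a^2}\,\mathrm{tr}\,\Big[\tfrac12\{\epsilon,F_{34}\}+\tfrac14\epsilon[\epsilon_3,\epsilon_4]\Big](\mathbf x,\mathbf x). \tag{19}
$$

This has the form of the topological field that Lüscher and Adams associate with two-parameter families of lattice gauge fields [17]. Here the two parameters are physical coordinates, and (19) is the anomaly of the quark itself. Appendix C shows that, uniformly in $x$,

$$
q(x)=-\frac1{32\pi^2}\,\varepsilon_{\alpha\beta\gamma\delta}\,\mathrm{tr}\,F_{\alpha\beta}F_{\gamma\delta}+O(a),\qquad \varepsilon_{1234}=1. \tag{20}
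$$

*This is the continuum anomaly, with the correct coefficient.* For a traceless flavor generator $t$, the density acquires the factor $\mathrm{tr}\,t$ and vanishes.

The operator $\mathcal D$ differs from $X\oplus(-X^\dagger)$ only by terms without derivatives, so its total index is zero. The nonzero spectra of $\mathcal D_\pm^\dagger\mathcal D_\pm$ and $\mathcal D_\pm\mathcal D_\pm^\dagger$ coincide. Integrating (18) therefore gives

$$
\int dx^3dx^4\,a^2\sum_{\mathbf x}q=\tfrac12(\mathrm{ind}\,\mathcal D_+-\mathrm{ind}\,\mathcal D_-)=\mathrm{ind}\,\mathcal D_+ .
$$

By (20), this integer converges to the topological charge. *The two are therefore equal for all sufficiently small $a$.*

The whole of (19) comes from the $\xi$ block. The field $\eta$, which alone enters the charges (10), contributes nothing. The anomaly thus resides in the measure of the constrained field, which the canonical elimination in Section 3.1 leaves out.

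## 5. Doubling and symmetries on the transverse lattice

### 5.1 A counting rule

Consider any free theory of the form

$$
\eta^\dagger i\partial^-\eta+\xi^\dagger i\partial^+\xi-\xi^\dagger Q\eta-\eta^\dagger Q^\dagger\xi .
$$

Here $Q(k)$ is a smooth square matrix, invertible except at isolated points. Suppose there is a quantized chiral symmetry, given by smooth Hermitian involutions with $\Gamma_\xi(k)Q(k)=Q(k)\Gamma_\eta(k)$.

The $+1$ eigenspaces of $\Gamma_\eta$ and $\Gamma_\xi$ form bundles $E_\eta$ and $E_\xi$ over the Brillouin zone. They have equal rank, and $Q$ restricts to a map $Q_+:E_\eta\to E_\xi$.

A nondegenerate zero of $\det Q_+$ is a Weyl fermion. Its handedness is the winding number $w=\pm1$ of $\det Q_+$ around the zero. Since $\det Q_+$ is a section of $\det E_\xi\otimes(\det E_\eta)^{-1}$, counting its zeros gives

$$
\sum_{\rm zeros}w=c_1(E_\xi)-c_1(E_\eta). \tag{21}
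$$

This is the Nielsen–Ninomiya argument [5] with the chiral bundles left arbitrary. A single Dirac fermion requires the left side to be $\pm1$. In our construction $E_\eta$ is trivial, and $E_\xi$ is the range of $\Pi_+(k)$, which supplies the required unit.

Two consequences follow.

*The generators cannot both have finite range.* An isolated, exactly flat band of a periodic finite-range Hamiltonian in two dimensions has zero Chern number, even if it is degenerate [18]. A finite-range involution is such a Hamiltonian, so the right side of (21) would vanish.

The coupling $Q$ could in principle have a shorter range than the generators. In a gauge field, however, any derivative $D^++B$ that commutes with $\Gamma_\xi$ must obey $[\Gamma_\xi,B]=[D^+,\Gamma_\xi]$. If $\eta$ keeps its on-site chirality and $B$ has finite range, this still does not help. Switch on a uniform potential $A_r(x^-)$, which shifts $k$. At first order in the potential the condition reads $\partial_r\Gamma_\xi=[\Gamma_\xi,B_r(k)]$. We do not analyze this equation further: the no-go statement we prove concerns the range of the generators, which in (7) also sets the range of the couplings.

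*The reflection $x^3\to-x^3$ cannot be exact.* This reflection exchanges $\eta$ and $\xi$, fixes $k$, and reverses chirality. If it acted continuously in $k$, it would identify $E_\eta$ with the orthogonal complement of $E_\xi$. Then $c_1(E_\eta)=-c_1(E_\xi)$, and the right side of (21) would be even. A similar obstruction is known for CP with Euclidean Ginsparg–Wilson fermions [19].

### 5.2 Forward and backward derivatives

In our basis the massless Lagrangian of [7] has $Q=-i\sigma_rd_r/a$, with $d_r=e^{ik_r}-1$. It is chirally symmetric with constant generators, so (21) forces a doubler. Indeed, $Q_+\propto d_1+id_2$ vanishes at $k=0$ and also at

$$
k=(\pi/2,-\pi/2).
$$

The other helicity has its doubler at $(-\pi/2,\pi/2)$.

The doubler-free spectrum in [7] results from deleting the terms with $r\ne s$ from the Hamiltonian. In the free theory these are of order $a$. In a gauge field independent of $x^-$, however, they tend to $-i\sigma_3F_{12}/p^+$, the chromomagnetic coupling of the quark. Keeping them leaves doublers, while deleting them from the interacting theory removes this coupling.

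This also settles the role of helicity flip. The undeleted Hamiltonian breaks the even-odd helicity flip symmetry of [7], because that transformation turns its helicity conserving nearest neighbor hops into flips. It has doublers nevertheless. Conversely, (9) at $m=0$ has neither doublers nor helicity flip. The quantity that controls doubling is the difference of Chern numbers in (21).

## 6. Summary, conclusions and future outlook

The Lagrangian (7) describes one quark per flavor on the transverse lattice. It has exact chiral symmetry with on-site light-front charges, no doublers, errors of order $a^2$, and the correct anomaly. The counting rule shows that a generator of infinite range and the loss of the $x^3$ reflection cannot be avoided. This is the precise sense in which the two costs named in Section 1.1 are necessary. We have not proved a separate lower bound on the range of the couplings.

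The results concern fermions in arbitrary admissible gauge fields and the symmetry algebra of the canonical Hamiltonian. We have not quantized the nonlinear link fields or determined the light-front counterterms. Nor have we proved that the canonical theory, which omits $\det\nabla^+$ and the zero modes, is equivalent to the covariant functional integral. The convergence in (16) and (20) is for fixed smooth gauge fields.

Coarse lattice calculations use linear link variables $M_r$. The construction and the symmetry in Sections 3.1 and 3.2 need only that $H$ be invertible. By Appendix A this holds when $\|M_r\|<1/2$, and $\epsilon$ is analytic near $M_r=0$. The chiral symmetry therefore holds order by order in the link expansion. Our results on doubling and the anomaly are for unitary links, and the meson spectrum in the linear regime remains to be studied.

## Appendix A. Bounds on the Wilson kernel

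Bounds of this type are due to [14]; we derive the ones we use. Put $\hat\sigma_r=-i\sigma_3\sigma_r$, which is Hermitian and squares to one. Then

$$
\sigma_3H=1-V_1-V_2,\qquad V_r=\tfrac12(1-\hat\sigma_r)T_r+\tfrac12(1+\hat\sigma_r)T_r^\dagger .
$$

Since $\|V_r\|=\|T_r\|$, unitary links give $\|H\|\le3$. Linear links of norm below $1/2$ give an invertible $H$.

For unitary links, $s_r^2+b_r^2=2b_r$, and hence

$$
H^2=1+\{b_1,b_2\}+\sigma_1\sigma_2[s_1,s_2]+\sigma_1\sigma_3[s_1,b_2]+\sigma_2\sigma_3[s_2,b_1].
$$

Each commutator has norm at most $\delta$. Also $b_2=\frac12(1-T_2^\dagger)(1-T_2)$, so

$$
b_1b_2=\tfrac12(1-T_2^\dagger)\,b_1\,(1-T_2)-\tfrac12[b_1,T_2^\dagger](1-T_2).
$$

The first term is nonnegative and the second has norm at most $\delta$. Thus $\{b_1,b_2\}\ge-2\delta$, which proves (3).

## Appendix B. Expansion on smooth fields

Call $f$ smooth if it is the restriction to the lattice of a continuum field whose derivatives of each order are bounded uniformly in $a$. Since $T_r=e^{aD_r}$, the fields $Kf$ and $Wf/a^2$ are again smooth, and $Kf=K_cf+O(a^2)$.

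By linearity we may take $f=\Sigma_\pm f$. Write $\Pi=\Pi_\pm$, with the same sign. Apply $\Pi$ to the identity $(\pm H+1)f=(\pm aK+W)f$. This gives

$$
(|H|+1)\,\Pi f=\Pi(\pm aK+W)f. \tag{B1}
$$

Since $|H|+1\ge1$, we have $\Pi f=O(a)$ for every smooth $f$ of this helicity. Applying this to $Wf/a^2$ gives $\Pi Wf=O(a^3)$.

Next,

$$
(H^2-1)f=(W^2-2W+a^2K^2)f+a\sigma_3[W,K]f .
$$

The first term is $a^2$ times a smooth field of the same helicity, so its image under $\Pi$ is $O(a^3)$. The second term is itself $O(a^3)$. Therefore

$$
(|H|-1)\,\Pi f=(|H|+1)^{-1}\,\Pi\,(H^2-1)f=O(a^3).
$$

Subtracting this from (B1) gives $2\Pi f=\pm a\Pi Kf+O(a^3)$.

Now $aQf=\pm2\Pi f$. The field $Kf$ has the opposite helicity, so $\Pi Kf=JKf$. Hence $Qf=JK_cf+O(a^2)$. Together with $S=J\sigma_3$ and $Z=1+O(a^2)$, this proves the first relation in (15).

For the second relation, $Jf=(1-\Pi)f$, and

$$
\nabla_\mu Jf-JD_\mu f=-(1-\Pi)D_\mu\Pi f=-(1-\Pi)\,[D_\mu,\Pi]\,\Pi f .
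$$

We have $[D_\mu,T_r]=O(a)$, so $[D_\mu,\Pi]=O(a)$ by Section 3.4. Since $\Pi f=O(a)$, the right side is $O(a^2)$.

## Appendix C. Continuum limit of the anomaly density

We use a gauge covariant symbol calculus, as in magnetic perturbation theory [20]. All errors are in operator norm, so they also bound matrix elements.

For $j\in\mathbb Z^2$, let $T^j=e^{aj_rD_r}$ be parallel transport along a straight segment. Expanding the holonomies of a triangle and of a thin strip gives

$$
T^jT^l=\Big[1+\tfrac{a^2}{2}(j_1l_2-j_2l_1)F_{12}+O\big(a^3(|j|+|l|)^3\big)\Big]T^{j+l},
$$

$$
[D_\mu,T^j]=\big[aj_rF_{\mu r}+O(a^2|j|^2)\big]T^j .
$$

For a smooth spin matrix $u(k)=\sum_ju_je^{ij\cdot k}$, define $\mathrm{Op}\,u=\sum_ju_jT^j$. Then $\mathrm{Op}\,H_0=H$. The coefficients $u_j$ decay faster than any power. With $\partial_r=\partial/\partial k_r$, it follows that

$$
\mathrm{Op}\,u\ \mathrm{Op}\,v=\mathrm{Op}(uv)-\tfrac{a^2}{2}F_{12}\,\mathrm{Op}(\partial_1u\,\partial_2v-\partial_2u\,\partial_1v)+O(a^3), \tag{C1}
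$$

$$
[D_\mu,\mathrm{Op}\,u]=-iaF_{\mu r}\,\mathrm{Op}(\partial_ru)+O(a^2),\qquad [F_{\alpha\beta},\mathrm{Op}\,u]=O(a). \tag{C2}
$$

The diagonal element of $\mathrm{Op}\,u$ is the Brillouin zone average $\overline u$. Corrections come only from segments that wrap the torus, and are smaller than any power of $a$.

Choose a fixed contour that encloses $[1/\sqrt2,3]$ and lies in the right half plane. For $z$ on it, put $G=(z-H_0)^{-1}$. By (C1),

$$
(z-H)\,\mathrm{Op}\,G=1+a^2F_{12}\,\mathrm{Op}\,u+O(a^3)
$$

for some smooth $u$. Hence

$$
(z-H)^{-1}=\mathrm{Op}\,G-a^2F_{12}\,\mathrm{Op}(Gu)+O(a^3).
$$

We also have $[D_\mu,(z-H)^{-1}]=(z-H)^{-1}[D_\mu,H](z-H)^{-1}$ and $G\,\partial_rH_0\,G=\partial_rG$. Integrating over the contour gives, for some smooth $\epsilon'$,

$$
\epsilon=\mathrm{Op}\,\epsilon_0+a^2F_{12}\,\mathrm{Op}\,\epsilon'+O(a^3),\qquad \epsilon_\mu=-iaF_{\mu r}\,\mathrm{Op}(\partial_r\epsilon_0)+O(a^2). \tag{C3}
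$$

Only one momentum integral is needed. The map $\hat n$ takes the value $(0,0,-1)$ only at $k=0$. Near that point $\hat n\simeq(k_1,k_2,-1)$, so the degree of $\hat n$ is $-1$. Therefore

$$
\overline{\mathrm{tr}\,\epsilon_0\,\partial_r\epsilon_0\,\partial_s\epsilon_0}=\varepsilon_{rs}I,\qquad I=\frac{2i}{(2\pi)^2}\int d^2k\ \hat n\cdot(\partial_1\hat n\times\partial_2\hat n)=-\frac{2i}{\pi}.
$$

*First term of (19).* Inserting (C3) into $\epsilon^2=1$ gives

$$
F_{12}\,\mathrm{Op}\big(\{\epsilon_0,\epsilon'\}-\tfrac12[\partial_1\epsilon_0,\partial_2\epsilon_0]\big)=O(a).
$$

Multiply by $\mathrm{Op}\,\epsilon_0$ and take the spin trace of the diagonal element. The result is $F_{12}\,\overline{\mathrm{tr}\,\epsilon'}=\frac I2F_{12}+O(a)$. Since $\mathrm{tr}\,\epsilon_0=0$,

$$
\mathrm{tr}\,\tfrac12\{\epsilon,F_{34}\}(\mathbf x,\mathbf x)=\frac{I}{2}\,a^2\,\mathrm{tr}\,F_{12}F_{34}+O(a^3).
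$$

*Second term of (19).* By (C1)–(C3),

$$
\mathrm{tr}\,\tfrac14\epsilon[\epsilon_3,\epsilon_4](\mathbf x,\mathbf x)=-\frac{I}{2}\,a^2\,\mathrm{tr}\,(F_{13}F_{24}-F_{14}F_{23})+O(a^3).
$$

The two terms add up to $\frac I{16}a^2\,\varepsilon_{\alpha\beta\gamma\delta}\,\mathrm{tr}\,F_{\alpha\beta}F_{\gamma\delta}+O(a^3)$. Multiplying by $-i/(4\pi a^2)$ gives (20).
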